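\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[a4paper]{geometry}
\newcommand{\al}{\hat\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\title{Unitarity limits on the SMEFT operators of three and four top quark production at next-to-leading order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Partial-wave unitarity limits on the operators $O^1_{tt}$, $O^1_{QQ}$, $O^8_{QQ}$, $O^1_{Qt}$ and $O^8_{Qt}$ are calculated at next-to-leading order (NLO) in QCD in the high-energy limit. The existing limits on these operators are tree-level results, and their one-loop partial amplitudes are infrared divergent. Here a partial amplitude is defined as an eigenvalue of the operator insertion on the space of quark and gluon states. Transitions to states with a real gluon then cancel the divergences, and no infrared cutoff remains. The allowed region of the five Wilson coefficients is obtained in closed form and is independent of the renormalization scale through $O(\alpha_s)$. For coefficients defined at the scattering energy, the individual limit on $O^8_{Qt}$ is stronger than the tree-level coupled-channel limit by 12\%, while the other four change by less than 3\%. Marginalized limits and invariant mass cuts for multi-top analyses are also given.
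\end{abstract}

\section{Introduction}

The LHC has found no particles beyond the Standard Model (SM), so heavy new physics is sought through small changes in the interactions of the known ones. In the Standard Model Effective Field Theory (SMEFT)~\cite{warsaw} the leading changes are described by
\begin{equation}
\mathcal L=\mathcal L_{SM}+\sum_i C_iO_i ,\qquad C_i=c_i/\Lambda^2 ,
\end{equation}
where the operators $O_i$ have dimension six. Operators made of four third-generation quarks are probed directly in final states with three or four top quarks.

Four top quark production has been observed~\cite{obs}. Its SMEFT dependence is known at leading order including electroweak terms~\cite{aoude}, and at NLO in QCD~\cite{smeftnlo}. Aleshko, Boos, Bunichev and Dudko~\cite{abbd} added three top quark production and derived expected limits from the combination. The two processes have since been treated together in experiment~\cite{cms} and in theory~\cite{durieux}.

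These limits rely on amplitudes that grow with energy, so perturbative unitarity has to be checked. In Ref.~\cite{abbd} (see also~\cite{review}) the unitarity boundary was estimated from one helicity amplitude per operator and converted into cuts on the masses of top quark pairs. Color-singlet channels had been used earlier in Ref.~\cite{gounaris}. The most complete result is the coupled-channel analysis of Bresciani, Paradisi and Sainaghi~\cite{bps}, which covers all baryon-number-conserving four-fermion operators. All these limits are at tree level. They are one order behind the cross sections, and they do not determine the renormalization scale of the coefficients being bounded.

One-loop unitarity limits are known for scalar sectors~\cite{grinstein}. For quarks the one-loop partial amplitudes have Coulomb, soft and collinear divergences. The Coulomb problem has recently been treated with Dollard phases~\cite{plestid} and with distorted waves~\cite{lippstreu}. Real radiation is left as a separate problem in Ref.~\cite{plestid}, where it is noted that dressed states introduce an infrared cutoff.

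The present work has two goals: to include real radiation without such a cutoff, and to calculate the resulting NLO limits on the five operators. To our knowledge these are the first NLO QCD unitarity limits on four-quark operators. Section~\ref{s:tree} identifies the relevant channels, Section~\ref{s:nlo} calculates their corrections, and Section~\ref{s:lim} gives the limits. The loop and phase-space integrals are collected in the Appendices.

\section{Operators and leading-order partial amplitudes}
\label{s:tree}

\subsection{Calculation details}

With $Q=(t_L,b_L)$ and $t=t_R$, the operators are
\begin{align}
O^1_{tt}&=(\bar t\gamma^\mu t)(\bar t\gamma_\mu t), \nonumber\\
O^1_{QQ}&=\tfrac12(\bar Q\gamma^\mu Q)(\bar Q\gamma_\mu Q), &
O^8_{QQ}&=\tfrac12(\bar Q\gamma^\mu T^aQ)(\bar Q\gamma_\mu T^aQ),\nonumber\\
O^1_{Qt}&=(\bar Q\gamma^\mu Q)(\bar t\gamma_\mu t), &
O^8_{Qt}&=(\bar Q\gamma^\mu T^aQ)(\bar t\gamma_\mu T^at).
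\label{ops}
\end{align}
The factors $\frac12$ are those of SMEFT@NLO~\cite{smeftnlo}. They are not printed in Ref.~\cite{abbd}, but its numerical limits were produced with that model.

As in Ref.~\cite{bps}, we neglect quark masses and work to first order in $C_i$. Of the SM interactions only QCD is kept. We use $d=4-2\ep$, anticommuting $\gamma_5$, $\overline{\rm MS}$ coefficients $C_i(\mu)$, and the evanescent operators of Ref.~\cite{bw}, which is the convention of SMEFT@NLO. Other operators are set to zero at the scale $\mu$. The notation is
\begin{equation}
\al=\frac{\alpha_s}{4\pi},\qquad L=\ln\frac{\mu^2}{s},\qquad N=3,\qquad C_F=\frac43 ,
\end{equation}
and a common factor $(4\pi)^\ep/\Gamma(1-\ep)$ is omitted.

\subsection{Tree-level channels}

This subsection is the third-generation case of the coupled-channel method~\cite{bps} and is needed as input. After a Fierz transformation, each tree amplitude is the product of a bilinear that annihilates the incoming pair and one that creates the outgoing pair. A pair with opposite helicities scatters only in $J=1$. Its current has the components
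\begin{equation}
j^m=\sqrt{2s}\,\bigl(c^2,\ \sqrt2\,c\sigma e^{i\varphi},\ \sigma^2e^{2i\varphi}\bigr),\qquad c=\cos\tfrac\theta2,\quad \sigma=\sin\tfrac\theta2 .
\label{current}
\end{equation}
An amplitude $-x\sum_m j^m_{\rm out}j^{m*}_{\rm in}$ gives $a_1=-xs/24\pi$. A pair with equal helicities scatters only in $J=0$, and an amplitude $\pm2ys$ gives $a_0=\pm ys/8\pi$.

The color factors are as follows. Annihilation through a singlet current gives $N$, and through an octet current $\frac12$. Each isosinglet $Q\bar Q$ pair adds a factor $\sqrt2$. Exchange of a singlet gives 1, and exchange of an octet gives $\frac43,-\frac16,\frac13,-\frac23$ in the channels $\mathbf1,\mathbf8,\mathbf6,\bar{\mathbf3}$. In the basis $(t\bar t,\,(Q\bar Q)_{I=0})$ the singlet and octet $J=1$ matrices are therefore
\begin{equation}
x_1=\begin{pmatrix}8C^1_{tt}&3\sqrt2\,C^1_{Qt}\\ 3\sqrt2\,C^1_{Qt}&7C^1_{QQ}+\frac43C^8_{QQ}\end{pmatrix},\quad
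x_8=\begin{pmatrix}2C^1_{tt}&C^8_{Qt}/\sqrt2\\ C^8_{Qt}/\sqrt2&C^1_{QQ}+\frac56C^8_{QQ}\end{pmatrix}.
\end{equation}
The $J=0$ coefficients for $Q\bar t$ and $QQ$ are
\begin{align}
y_1&=C^1_{Qt}+\tfrac43C^8_{Qt}, & y_8&=C^1_{Qt}-\tfrac16C^8_{Qt},\nonumber\\
z_3&=C^1_{QQ}-\tfrac23C^8_{QQ}, & z_6&=C^1_{QQ}+\tfrac13C^8_{QQ}.
\end{align}
Table~\ref{t:tree} lists all channels up to charge conjugation.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c|c}
state & $J$ & color & coefficient & bound on $2|a_J|$\\ \hline\hline
$t\bar t,\ (Q\bar Q)_{I=0}$ & 1 & $\mathbf1$ & $x_1$ & 1\\
 & 1 & $\mathbf8$ & $x_8$ & 0.71\\
$(Q\bar Q)_{I=1}$ & 1 & $\mathbf1$ & $2z_6-z_3$ & 0.78\\
 & 1 & $\mathbf8$ & $(z_6+z_3)/2$ & 0.28\\
$Qt$ & 1 & $\mathbf6$ & $(3C^1_{Qt}+y_1)/4$ & 0.27\\
 & 1 & $\bar{\mathbf3}$ & $(3C^1_{Qt}-y_1)/2$ & 0.53\\ \hline
$Q\bar t$ & 0 & $\mathbf1$ & $y_1$ & 1\\
 & 0 & $\mathbf8$ & $y_8=(9C^1_{Qt}-y_1)/8$ & 0.93\\
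$QQ$ & 0 & $\bar{\mathbf3}$ & $z_3$ & 1\\
 & 0 & $\mathbf6$ & $z_6$ & 0.67\\
$tt$ & 0 & $\mathbf6$ & $2C^1_{tt}$ & 0.75
\end{tabular}
\caption{Tree-level channels. Up to a sign, $a_J$ is the coefficient times $s/24\pi$ for $J=1$ and $s/8\pi$ for $J=0$. The last column holds throughout the region~(\ref{lo}).}
\label{t:tree}
\end{table}

Three of the conditions $|a_J|\le\frac12$ read
\begin{equation}
s\,\|x_1\|\le12\pi,\qquad s\,|y_1|\le4\pi,\qquad s\,|z_3|\le4\pi ,
\label{lo}
\end{equation}
where $\|\cdot\|$ is the largest modulus of an eigenvalue. They imply all the others. Indeed, in units of $\pi/s$ they give $|C^1_{tt}|\le\frac32$, $|C^1_{Qt}|\le2\sqrt2$ and $|6z_6+z_3|\le12$. Hence $|z_6|\le\frac83$ and $|C^8_{Qt}|\le3+\frac32\sqrt2$. The entries $tt$, $QQ$ and $tQ$ of $x_8$ are then at most $3$, $6$ and $3.63$ in modulus. The last column of Table~\ref{t:tree} follows from the triangle inequality.

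The remaining channels stay a finite distance from saturation. The $O(\alpha_s)$ shift of the boundary is therefore determined by the three channels in Eq.~(\ref{lo}).

\section{Perturbative unitarity with gluon radiation}
\label{s:nlo}

\subsection{Definition of the partial amplitudes}

Let $S_0$ be the $S$ matrix of QCD and $S$ the one including the operators~(\ref{ops}). The product $U=S_0^\dagger S$ is unitary, so the Hermitian operator $(U-U^\dagger)/2i$ has norm at most one. To first order in the Wilson coefficients,
\begin{equation}
U=1+iK,\qquad K=\int d^4x\sum_iC_iO_i(x),
\end{equation}
where the Heisenberg operators are taken between QCD in-states. The operator $K$ is Hermitian, gauge invariant and independent of $\mu$. It conserves momentum, angular momentum and color. We define the partial amplitudes through its eigenvalues $\lambda$ at fixed $s$, and require
\begin{equation}
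|a_J|\le\tfrac12,\qquad a_J=\lambda/2 .
\label{crit}
\end{equation}
For $\alpha_s=0$ this is the usual criterion. It has the same meaning at every order in $\alpha_s$: where it fails, terms of higher order in $1/\Lambda^2$ are needed to restore unitarity.

Dividing out $S_0$ is the idea of distorted waves, and $K$ is an operator of the Wigner--Smith type~\cite{smith}. The additional step is to diagonalize it on states with any number of gluons. Radiation then enters both the initial and the final state, as in the Kinoshita--Lee--Nauenberg theorem~\cite{kln}.

Expand $K=K_0+K_1+K_2+\dots$ in powers of the coupling $g$. The term $K_0$ is the tree amplitude, which acts on a three-parton state with the gluon as a spectator. The term $K_1$ is the tree amplitude for emitting or absorbing a gluon. On two-parton states $K_2=M_{\rm loop}-iT_0K_0$, where $M_{\rm loop}$ is the one-loop amplitude and $T_0$ is the Hermitian QCD tree amplitude.

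Let $\psi$ be a normalized two-parton state with $K_0\psi=\lambda_0\psi$. The expectation value of $iT_0K_0$ in this state is imaginary, while that of $K_2$ is real. Thus
\begin{equation}
\langle\psi|K_2|\psi\rangle={\rm Re}\,\langle\psi|M_{\rm loop}|\psi\rangle ,
\end{equation}
and the Coulomb phase drops out.

Let $\phi$ be the three-parton state obtained by attaching a gluon to the two legs of the bilinear that creates $\psi$. Gluon polarizations are taken transverse in the center-of-mass frame. Since the vertex factorizes, emission from the outgoing legs contributes $\lambda_0\phi$ to $K_1\psi$. We show below that emission from the incoming legs contributes $-K_0\phi$ in the channels of interest, so that
\begin{equation}
K_1\psi=(\lambda_0-K_0)\phi .
\label{key}
\end{equation}
This says that $\psi+\phi$ is an eigenvector through $O(g)$. Second-order perturbation theory then gives
\begin{equation}
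\lambda=\lambda_0+{\rm Re}\,\langle\psi|M_{\rm loop}|\psi\rangle+\lambda_0\|\phi\|^2-\langle\phi|K_0|\phi\rangle .
\label{master}
\end{equation}
In a singlet channel, $\psi+\phi$ is the state created from the vacuum by a gauge-invariant current. Such states are also used in the form factor bootstrap~\cite{kkp}. In a colored channel the condition is a partonic one, as it is at tree level.

The infrared poles multiply tree amplitudes through universal soft and collinear factors, and they cancel at fixed scattering angle. Four-dimensional helicity amplitudes can therefore be used in the finite remainder. The angular average may be continued to $d$ dimensions in any way, provided the real and virtual terms are treated alike.

The loop amplitude is derived in Appendix~A. Apart from penguin diagrams, it is a sum over pairs of legs. Each pair contributes its color factor times the tree amplitude times $\al F$, where
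\begin{equation}
F_V(Q^2)=\Bigl(\frac{\mu^2}{Q^2}\Bigr)^{\ep}\Bigl(-\frac2{\ep^2}-\frac3\ep-8\Bigr),\qquad
F_S(Q^2)=\Bigl(\frac{\mu^2}{Q^2}\Bigr)^{\ep}\Bigl(-\frac2{\ep^2}-2\Bigr)-\frac3\ep .
\label{ff}
\end{equation}
Here $Q^2$ is minus the invariant mass squared of the pair. The function $F_V$ applies when the two fields can form a vector, and $F_S$ when they can form a scalar. If both fields are barred, or both are unbarred, the constant $3$ is added to $F$.

\subsection{The color-singlet channel with $J=1$}

Consider a singlet current with momentum $q$, $q^2=s$. It creates a gluon and an octet quark pair of mass squared $s'=zs$. Work in the rest frame of the pair, with the gluon along the third axis and with energy $\omega=(s-s')/2\sqrt{s'}$. For one gluon helicity the amplitude is the standard expression
\[
\sqrt2\,gT^a\,\frac{\langle1|\slashed\varepsilon\slashed q|1\rangle}{\langle23\rangle\langle31\rangle},
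\]
where $\varepsilon$ is the polarization of the current. For its three polarizations this equals, up to constant phases,
\begin{equation}
gT^a\frac{\sqrt s}{\omega}\Bigl(\sqrt z\,\frac c\sigma e^{-i\varphi},\ \ \sqrt2,\ \ \frac1{\sqrt z}\,\frac\sigma c e^{i\varphi}\Bigr).
\label{mhv}
\end{equation}
The factors $z^{\pm1/2}$ come from the boost between the two rest frames. The other gluon helicity follows by CP.

The operator $K_0$ projects the pair on the current~(\ref{current}), with $s'$ in place of $s$. The azimuthal average leaves two overlaps for each gluon helicity. Using $\langle c^2\rangle=\langle\sigma^2\rangle=\frac12$, their moduli are
\begin{equation}
f=2gT^a\,\frac{\sqrt{ss'}}{|s-s'|}\;m_T ,\qquad m_T=\sqrt s\ \text{ or }\ \sqrt{s'} .
\label{overlap}
\end{equation}
In each overlap one of the two currents is longitudinal and the other is transverse, and $m_T$ is the mass of the transverse one.

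Emission from the incoming legs is the same amplitude with the gluon crossed. The integrated pair now has mass squared $s$, and the current has mass squared $s'$. Equation~(\ref{overlap}) is symmetric under this exchange, so the moduli are unchanged. The phases do not depend on $z$ and can be read off in the soft limit, where incoming legs give minus the eikonal factor of outgoing legs. This contribution is therefore $-K_0\phi$, which establishes Eq.~(\ref{key}).

We now evaluate Eq.~(\ref{master}) in units of $-s/12\pi$, in which the tree term is $x_1$. Gluon exchange within the incoming pair and within the outgoing pair combines with $\|\phi\|^2$ into the familiar correction to the $e^+e^-$ ratio $R$:
\begin{equation}
\bigl[2\al C_F\,{\rm Re}\,F_V(-s)+\|\phi\|^2\bigr]x_1=3\al C_F\,x_1 .
\label{fact}
\end{equation}
A gluon joining an incoming leg to an outgoing leg turns the pair into an octet at the vertex. Its color factor is $+C_Fx_8$ for the two $t$-channel pairs and $-C_Fx_8$ for the two $u$-channel pairs. We write the sum of these terms and $-\langle\phi|K_0|\phi\rangle$ as $\al C_F\,n\,x_8$, entry by entry.

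\paragraph{Equal chiralities.} Put $w=-u/s=1+t/s$. The projection on $J=1$ is an average with weight $3w^2dw$. The virtual part of $n$ is
\begin{equation}
n_{\rm virt}=2\,\langle F_V(-t)-F_S(-u)-3\rangle .
\end{equation}
For gluon energies below $\delta\sqrt s/2$, the real part is an eikonal interference between the incoming and outgoing pairs. The standard soft integral~\cite{harris} gives
\begin{gather}
n_{\rm soft}=4\,\langle I(1-w)-I(w)\rangle,\nonumber\\
I(\xi)=\Bigl(\frac{\mu^2}{\delta^2s}\Bigr)^{\ep}\Bigl[\frac1{\ep^2}-\frac{\ln\xi}\ep+\frac12\ln^2\xi+\Li(1-\xi)\Bigr],
\label{soft}
\end{gather}
up to a constant in $I$ that cancels in the difference. The poles and the double logarithms cancel in the sum:
\begin{align}
n_{\rm virt}+n_{\rm soft}&=\Bigl\langle8\ln\delta\,\ln\frac{1-w}w+4\Li(w)-4\Li(1-w)+6\ln(1-w)\Bigr\rangle-6L-18\nonumber\\
&=-12\ln\delta-6L-26 .
\end{align}
We used $\langle\ln w\rangle=-\frac13$, $\langle\ln(1-w)\rangle=-\frac{11}6$ and $\langle\Li(w)-\Li(1-w)\rangle=\frac34$.

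The hard part follows from Eq.~(\ref{overlap}). Summed over colors and polarizations, the squared overlaps give $8g^2C_FN\,s\,z(1+z)/(1-z)^2$. The gluon phase space is $s(1-z)\,dz/16\pi^2$. The two pair integrations give $(8\pi)^{-2}$, and we divide by the norm $2Ns/8\pi$ of the two-parton state. The result is
\begin{equation}
n_{\rm hard}=-6\int_0^{1-\delta}dz\,\frac{z(1+z)}{1-z}=12\ln\delta+15 .
\end{equation}
The slicing parameter cancels, and
\begin{equation}
n_{tt}=n_{QQ}=-6L-11 .
\end{equation}

\paragraph{Opposite chiralities.} Now the weight is $3(1-w)^2dw$, and $n_{\rm virt}=2\langle F_S(-t)-F_V(-u)-3\rangle$. Charge conjugation of the outgoing pair reverses its chirality and the sign of its overlap~(\ref{overlap}). After $w\to1-w$, every term thus changes sign except the constant $2\cdot(-3)$. Hence
\begin{equation}
n_{tQ}=-n_{tt}-12=6L-1 .
\end{equation}

\subsection{The channels with $J=0$}

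Let the pair be in a color representation $R$ with Casimir $C_R$. Gluon emission conserves quark helicity, so $K_0$ acts only on a pair of spin zero. Such a pair and a gluon of helicity $\pm1$ cannot have total angular momentum zero. Therefore $K_0\phi=0$. Emission from the incoming legs also leaves a pair of spin zero and vanishes for the same reason. Equation~(\ref{key}) holds, and the last term of Eq.~(\ref{master}) is absent.

We average isotropically in $d$ dimensions, so that this argument also applies to the soft region. The weight is $[w(1-w)]^{-\ep}$, and
\begin{equation}
\langle w^{-\ep}\rangle=1+\ep+\bigl(3-\tfrac{\pi^2}6\bigr)\ep^2+O(\ep^3).
\end{equation}
Each of the two $s$-channel pairs is of scalar type, with color factor $C_F-C_R/2$. The other four pairs are of vector type and have equal angular averages. Their color factors add up to $C_R$. Leaving aside the constants $3$, the virtual correction in units of $\al\lambda_0$ is
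\begin{equation}
\Bigl(\frac{\mu^2}s\Bigr)^\ep\Bigl[(2C_F-C_R)\Bigl(-\frac2{\ep^2}+\pi^2-2\Bigr)+C_R\Bigl(-\frac2{\ep^2}-\frac5\ep-17+\frac{\pi^2}3\Bigr)\Bigr]-\frac{3(2C_F-C_R)}\ep .
\label{v0}
\end{equation}
The real correction, calculated in Appendix~B, is
\begin{equation}
\|\phi\|^2=\al\Bigl(\frac{\mu^2}s\Bigr)^\ep\Bigl[C_F\Bigl(\frac4{\ep^2}+\frac6\ep+21-2\pi^2\Bigr)+C_R\Bigl(\frac2\ep+7\Bigr)\Bigr].
\label{r0}
\end{equation}
All poles cancel. The relative correction is $\al\kappa_R$, with
\begin{equation}
\kappa_R=(6C_F-3C_R)L+17C_F-C_R\Bigl(8+\frac{2\pi^2}3\Bigr).
\label{kappa}
\end{equation}

It remains to add the constants $3$. In the $QQ$ antitriplet they belong to the two $s$-channel pairs, each with color factor $\frac23$, and give $4\al z_3$. In the $Q\bar t$ singlet they belong to the two $u$-channel pairs and give $-6\al C_Fy_8$.

\subsection{Penguin contributions}

Closing two legs of an operator into a loop that emits a gluon of momentum $k$ gives an infrared-finite interaction (Appendix~A),
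\begin{equation}
-\frac\al3\sum_{f=t,Q}P_f\,(\bar f\gamma^\mu T^af)\sum_q\bar q\gamma_\mu T^aq,\qquad
P_f=p_f\Bigl(\ln\frac{\mu^2}{-k^2}+\frac53\Bigr)-p'_f ,
\label{peng}
\end{equation}
where
\begin{align}
p_t&=4C^1_{tt}+2C^8_{Qt}, & p'_t&=4C^1_{tt},\nonumber\\
p_Q&=2C^1_{QQ}+\tfrac53C^8_{QQ}+C^8_{Qt}, & p'_Q&=2C^1_{QQ}-\tfrac13C^8_{QQ}.
\label{pf}
\end{align}
In our three channels this gluon can only be exchanged in the $t$ or $u$ channel. The octet exchange factors of Section~\ref{s:tree} give
\[
\delta x_{1,ff}=-\tfrac89\al\langle P_f\rangle,\qquad
\delta y_1=-\tfrac49\al\langle P_t+P_Q\rangle,\qquad
\delta z_3=\tfrac49\al\langle P_Q\rangle .
\]
The average of the logarithm is $L+\frac{11}6$ for $J=1$ and $L+1$ for $J=0$.

\section{Setting limits on Wilson coefficients}
\label{s:lim}

Collecting the contributions gives the main result. \emph{Through $O(\alpha_s)$, the unitarity region of the five operators is}
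\begin{equation}
\boxed{\ s\,\|X\|\le12\pi,\qquad s\,|Y|\le4\pi,\qquad s\,|Z|\le4\pi\ }
\label{main}
\end{equation}
\emph{where $X$ is a symmetric $2\times2$ matrix and, for $f=t,Q$,}
\begin{align}
X_{ff}&=(1+4\al)\,x_{1,ff}-\tfrac43\al\,(6L+11)\,x_{8,ff}-\tfrac89\al\bigl[(L+\tfrac72)p_f-p'_f\bigr],\nonumber\\
X_{tQ}&=(1+4\al)\,x_{1,tQ}+\tfrac43\al\,(6L-1)\,x_{8,tQ},\nonumber\\
Y&=\bigl[1+\al\,(8L+\tfrac{68}3)\bigr]y_1-8\al y_8-\tfrac49\al\bigl[(L+\tfrac83)(p_t+p_Q)-p'_t-p'_Q\bigr],\nonumber\\
Z&=\bigl[1+\al\,(4L+16-\tfrac{8\pi^2}9)\bigr]z_3+\tfrac49\al\bigl[(L+\tfrac83)p_Q-p'_Q\bigr].
\label{XYZ}
\end{align}
The channel of Table~\ref{t:tree} that comes closest to competing is the $Q\bar t$ octet. Equation~(\ref{kappa}) applies to it as well. It gives $\kappa_8=-\frac43-2\pi^2$ at $L=0$, which reduces that amplitude.

\subsection{Cross checks of the calculation}

The cancellation of the poles and of $\ln\delta$ tests the relative signs and normalizations of the real and virtual terms. For $C_R=0$, Eq.~(\ref{kappa}) reproduces the known factor $1+(\alpha_s/\pi)(\frac{17}3+2L)$ of the scalar spectral function~\cite{braaten}.

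The dependence on $\mu$ must also cancel. With a dot denoting $\al^{-1}d/d\ln\mu^2$, the one-loop QCD running~\cite{ajmt} in the basis~(\ref{ops}) is
\begin{align}
\dot C^1_{tt}&=2C^1_{tt}+\tfrac19p_t,\nonumber\\
\dot C^1_{QQ}&=\tfrac43C^8_{QQ}, & \dot C^8_{QQ}&=6C^1_{QQ}-2C^8_{QQ}+\tfrac23p_Q,\nonumber\\
\dot C^1_{Qt}&=-\tfrac43C^8_{Qt}, & \dot C^8_{Qt}&=-6C^1_{Qt}-7C^8_{Qt}+\tfrac13(p_t+p_Q).
\end{align}
It follows that
\begin{align*}
\dot x_{1,ff}&=8x_{8,ff}+\tfrac89p_f, & \dot x_{1,tQ}&=-8x_{8,tQ},\\
\dot y_1&=-8y_1+\tfrac49(p_t+p_Q), & \dot z_3&=-4z_3-\tfrac49p_Q .
\end{align*}
These terms cancel every $L$ in Eq.~(\ref{XYZ}).

\subsection{Individual and marginalized limits}

At $\mu=\sqrt s$ the amplitudes are
\begin{align}
X_{tt}&=8C^1_{tt}-\tfrac{56}9\al\,(C^1_{tt}+C^8_{Qt}),\nonumber\\
X_{QQ}&=7C^1_{QQ}+\tfrac43C^8_{QQ}+\tfrac1{27}\al\,(240C^1_{QQ}-334C^8_{QQ}-84C^8_{Qt}),\nonumber\\
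X_{tQ}&=\sqrt2\,\bigl[3C^1_{Qt}+\al\,(12C^1_{Qt}-\tfrac23C^8_{Qt})\bigr],\nonumber\\
Y&=y_1+\al\bigl[\tfrac{44}3C^1_{Qt}+28C^8_{Qt}-\tfrac4{81}(60C^1_{tt}+30C^1_{QQ}+43C^8_{QQ})\bigr],\nonumber\\
Z&=\bigl[1+\al\,(16-\tfrac{8\pi^2}9)\bigr]z_3+\tfrac4{81}\al\,(30C^1_{QQ}+43C^8_{QQ}+24C^8_{Qt}).
\label{expl}
\end{align}
We write the limit on each coefficient as
\begin{equation}
s\,|C_i|\le\frac{B_i}{1+\al k_i}.
\label{form}
\end{equation}
The individual limits follow by keeping one coefficient in Eq.~(\ref{XYZ}).

For the marginalized limits we invert Eq.~(\ref{expl}) to first order in $\al$. Each coefficient becomes a linear form ${\rm Tr}(WX)+w_YY+w_ZZ$. Its maximum over the region~(\ref{main}) is
\[
\frac\pi s\bigl(12\|W\|_1+4|w_Y|+4|w_Z|\bigr),
\]
where $\|W\|_1$ is the sum of the moduli of the eigenvalues of $W$. For example,
\[
C^1_{tt}=\tfrac18\bigl(1+\tfrac79\al\bigr)X_{tt}+\tfrac7{12}\al\bigl(Y-X_{tQ}/3\sqrt2\bigr)
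\]
gives $s|C^1_{tt}|\le\frac{3\pi}2(1+\frac73\al)$. Table~\ref{t:lim} contains both sets of limits.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
 & $C^1_{tt}$ & $C^1_{QQ}$ & $C^1_{Qt}$ & $C^8_{Qt}$ & $C^8_{QQ}$\\ \hline\hline
individual: channel & $X$ & $X$ & $X$ & $Y$ & $Z$\\
$B_i$ (tree level) & $\frac{3\pi}2$ & $\frac{12\pi}7$ & $2\sqrt2\,\pi$ & $3\pi$ & $6\pi$\\
$k_i$ at $L=0$ & $-\frac79$ & $\frac{80}{63}$ & $4$ & $21$ & $\frac{346}{27}-\frac{8\pi^2}9$\\
$dk_i/dL$ & $-\frac{22}9$ & $-\frac{88}{63}$ & $0$ & $7$ & $\frac{26}9$\\
change of the limit, \% & $+0.5$ & $-0.9$ & $-2.6$ & $-12.4$ & $-2.7$\\ \hline
marginalized: $B_i$ & $\frac{3\pi}2$ & $\frac{20\pi}9$ & $2\sqrt2\,\pi$ & $(3+\frac3{\sqrt2})\pi$ & $\frac{20\pi}3$\\
$k_i$ at $L=0$ & $-2.33$ & $5.18$ & $3.93$ & $15.5$ & $-0.35$\\
change of the limit, \% & $+1.6$ & $-3.4$ & $-2.6$ & $-9.5$ & $+0.2$
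\end{tabular}
\caption{Unitarity limits in the form~(\ref{form}). The changes from tree level to NLO are for $\mu=\sqrt s$ and $\alpha_s=0.085$. A negative change is a stronger limit.}
\label{t:lim}
\end{table}

The large correction for $C^8_{Qt}$ comes mainly from the term $17C_F$ of the scalar channel. It could not have been inferred from the running: varying $\mu$ by a factor of two in the tree-level limit gives only $\pm7\%$.

\subsection{Unitarity bound cuts}

Reference~\cite{abbd} gives common cuts of 1.5, 2 and 3~TeV on the masses of top quark pairs for collider energies of 13, 27 and 100~TeV. Its $J=0$ estimates are not the eigenvalues of Table~\ref{t:tree}. For $O^1_{tt}$, for instance, they omit the factor $\frac12$ for identical quarks in $tt\to tt$, and the strongest condition comes from the $J=1$ singlet $t\bar t$ channel.

Table~\ref{t:cuts} shows the pair mass at which Eq.~(\ref{form}) is saturated, with each coefficient set to its expected three plus four top limit from the summary table of Ref.~\cite{abbd}. We show two choices for the scale at which that limit is read.

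\begin{table}[t]
\centering
\begin{tabular}{ll|ccccc}
Energy & & $C^1_{tt}$ & $C^1_{QQ}$ & $C^1_{Qt}$ & $C^8_{Qt}$ & $C^8_{QQ}$\\ \hline\hline
13 TeV & $|C_i|$, TeV$^{-2}$ & 1.2 & 2.2 & 2.1 & 5.8 & 5.4\\
 & cut, $\mu=\sqrt s$ & 1.99 & 1.56 & 2.03 & 1.19 & 1.84\\
 & cut, $\mu=m_t$ & 1.91 & 1.53 & 2.03 & 1.31 & 1.93\\ \hline
27 TeV & $|C_i|$, TeV$^{-2}$ & 0.88 & 1.3 & 1.3 & 3.2 & 3.5\\
 & cut, $\mu=\sqrt s$ & 2.32 & 2.03 & 2.58 & 1.61 & 2.29\\
 & cut, $\mu=m_t$ & 2.23 & 1.98 & 2.58 & 1.79 & 2.41\\ \hline
100 TeV & $|C_i|$, TeV$^{-2}$ & 0.67 & 0.94 & 0.94 & 2.3 & 2.5\\
 & cut, $\mu=\sqrt s$ & 2.66 & 2.38 & 3.03 & 1.89 & 2.71\\
 & cut, $\mu=m_t$ & 2.55 & 2.33 & 3.03 & 2.13 & 2.87
\end{tabular}
\caption{NLO cuts on the pair mass in TeV, from Eq.~(\ref{form}) with $\alpha_s=0.085$ and $m_t=172.5$~GeV. The logarithms are not resummed.}
\label{t:cuts}
\end{table}

For either choice, the common cuts are too loose for $O^8_{Qt}$ at all three energies, and for four of the five operators at 100~TeV. At 13~TeV the cut can instead be relaxed to 1.8--2.0~TeV for $O^1_{tt}$, $O^1_{Qt}$ and $O^8_{QQ}$. Refitting the expected limits with these cuts requires a new simulation, which is not performed here.

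\section{Summary}

The unitarity limits on the five operators of three and four top quark production have been extended from tree level to NLO in QCD. The partial amplitudes were defined as eigenvalues of the operator insertion on quark and gluon states. In the channels that determine the boundary, the eigenvectors were found explicitly through first order in the gauge coupling, and the eigenvalues were shown to be infrared finite at $O(\alpha_s)$.

The allowed region is given by Eqs.~(\ref{main}) and~(\ref{XYZ}). It is independent of the renormalization scale to this order and uses the scheme of the NLO cross sections. At $\mu=\sqrt s$ the limit on $C^8_{Qt}$ becomes stronger by 12\% individually and by about 10\% after marginalization. For the other coefficients the corrections are at most a few percent.

As at tree level, these are conditions on the dimension-six truncation. Electroweak and Yukawa corrections and terms of order $m_t^2/s$ are not included, and they may be comparable to the smaller QCD corrections. The colored $J=1$ channels were kept at tree level because they do not reach the boundary. Infrared finiteness beyond $O(\alpha_s)$ has not been examined.

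\section*{Appendix A: one-loop amplitudes}

One-loop amplitudes of four-quark contact interactions are known~\cite{gao}. We derive the form needed here to fix the conventions.

Consider a gluon joining an incoming quark $p$ and an outgoing quark $p'$, with $Q^2=2p\cdot p'$. After Feynman parametrization the denominator depends on $\xi\eta Q^2$. The Dirac equation reduces the numerator to a term quadratic in the loop momentum and terms proportional to $(1-\xi)(1-\eta)$ and $\xi\eta$. Up to the factor $\Gamma(1-\ep)^2/\Gamma(1-2\ep)$, the integrals over $\xi+\eta\le1$ are
\[
\int(\xi\eta)^{-\ep}=\frac{1+3\ep}2,\qquad
\int\frac{(1-\xi)(1-\eta)}{(\xi\eta)^{1+\ep}}=\frac1{\ep^2}+\frac2\ep+\frac92 .
\]
The diagram equals $\al(\mu^2/Q^2)^\ep$ times its color factor times
\begin{equation}
\frac14\Bigl(\frac1\ep+3\Bigr)\gamma^\alpha\gamma^\beta\otimes\gamma_\beta\gamma_\alpha
-\Bigl(\frac2{\ep^2}+\frac4\ep+9\Bigr)1\otimes1
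-\frac{\gamma^\alpha\slashed p\otimes\slashed p'\gamma_\alpha}{2Q^2}.
\label{tri}
\end{equation}
The left factors stand next to $\bar u(p')$ and the right factors next to $u(p)$. Other pairs follow by crossing and charge conjugation. With all legs outgoing, the color factor is $-T_i\cdot T_j$.

In the scheme of Ref.~\cite{bw}, the first Dirac structure multiplies the tree amplitude by the following factors:
\begin{center}
\begin{tabular}{l|c|c|c}
fields & chiralities & factor & result\\ \hline
one barred, one unbarred & equal & $4(1-2\ep)$ & $F_V$\\
one barred, one unbarred & opposite & $16(1-\ep)$ & $F_S$\\
both barred or both unbarred & equal & $16-4\ep$ & $F_S+3$\\
both barred or both unbarred & opposite & $4(1+\ep)$ & $F_V+3$
\end{tabular}
\end{center}
The last term of Eq.~(\ref{tri}) is finite. It gives $0$ for a vector pair, since $\bar u(p')\gamma^\alpha\slashed p\gamma^\mu\slashed p'\gamma_\alpha u(p)=0$ in four dimensions. It gives $-1$ for a scalar pair, since $\gamma^\alpha\slashed p\slashed p'\gamma_\alpha=2Q^2$.

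The ultraviolet pole is $1/\ep$ for a vector pair and $4/\ep$ for a scalar pair. The on-shell self-energies vanish, and field renormalization removes $1/\ep$ from each pair. The coefficient counterterm is thus $-3/\ep$ for each scalar pair. This gives Eq.~(\ref{ff}).

For the penguin diagrams, a closed loop is the massless vacuum polarization. Each Weyl flavor running in the loop of an octet current gives
\[
-\frac\al3\Bigl[\frac1\ep+\ln\frac{\mu^2}{-k^2}+\frac53\Bigr]
\]
times the Wilson coefficient and the product of currents in Eq.~(\ref{peng}). This gives the terms $2C^8_{Qt}$ in $p_t$ and $2C^8_{QQ}+C^8_{Qt}$ in $p_Q$.

When the loop lies on an open quark line, the identity $\gamma^\mu\gamma^\rho\gamma_\mu=-2(1-\ep)\gamma^\rho$ replaces $\frac53$ by $\frac23$. The weights of these contractions are $4$ for $O^1_{tt}$, $2$ for $O^1_{QQ}$ and $-1/N$ for $O^8_{QQ}$. They vanish for the operators of mixed chirality. Subtracting the pole gives Eqs.~(\ref{peng}) and~(\ref{pf}).

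\section*{Appendix B: real emission for $J=0$}

Set $s=1$, $2p_1\cdot p_2=z$, $2p_1\cdot k=(1-z)v$ and $2p_2\cdot k=(1-z)(1-v)$. The emission amplitude is $g(T_1E_1+T_2E_2)$. For a gluon polarization $e$ with $e\cdot q=0$,
\[
E_1=\bar u(p_1)\Bigl[\frac{p_1\cdot e}{p_1\cdot k}-\frac{q\cdot e}{q\cdot k}+\frac{\slashed e\slashed k}{2p_1\cdot k}\Bigr]v(p_2),
\]
and $E_2$ is its mirror image. The vanishing middle term is included so that the polarization sum can be done covariantly.

The eikonal term, the interference and the spin term give, in this order,
\[
|E_1|^2=\frac{1-v}v\Bigl[\frac{4z^2}{(1-z)^2}+\frac{4z}{1-z}+2(1-\ep)\Bigr]=2H\,\frac{1-v}v,\qquad H=\frac{1+z^2}{(1-z)^2}-\ep .
\]
The difference $E_1-E_2$ is the amplitude for a neutral scalar current, with $|E_1-E_2|^2=2H/[v(1-v)]$. Since $2T_1\cdot T_2=C_R-2C_F$,
\[
|T_1E_1+T_2E_2|^2=\Bigl(C_F-\frac{C_R}2\Bigr)|E_1-E_2|^2+\frac{C_R}2\bigl(|E_1|^2+|E_2|^2\bigr)
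=2H\Bigl[\frac{C_F}{v(1-v)}-C_R\Bigr].
\]
Including the three-body phase space and restoring $s$,
\[
\|\phi\|^2=2\al\Bigl(\frac{\mu^2}s\Bigr)^\ep\int_0^1dz\,z^{-\ep}(1-z)^{1-2\ep}H\int_0^1dv\,[v(1-v)]^{-\ep}\Bigl[\frac{C_F}{v(1-v)}-C_R\Bigr].
\]
Both integrals are sums of beta functions. To the order needed they equal
\[
-\frac1\ep\Bigl[1+\frac32\ep+\Bigl(\frac{21}4-\frac{\pi^2}3\Bigr)\ep^2\Bigr]
\qquad\text{and}\qquad
-\frac{2C_F}\ep\Bigl(1-\frac{\pi^2}6\ep^2\Bigr)-C_R(1+2\ep).
\]
Their product gives Eq.~(\ref{r0}).

\end{document}
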